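\documentclass[10pt,reqno]{amsart}
\usepackage[mathscr]{euscript}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\scr}{\mathscr}
\newcommand{\op}{\operatorname}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Mod}{\textnormal{-}\mathbf{Mod}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The universal quasi-twisting on $\op{Bun}_G$ by transgression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve and $G$ a reductive group in characteristic zero. Zhao constructed a family of quasi-twistings on $\op{Bun}_G$, indexed by a stack $\op{Par}_G$ of quantum parameters, along which twisted $\scr D$-modules degenerate to quasi-coherent sheaves on the DG stack $\op{LocSys}_G$. We give a short proof of this theorem. The family is obtained by integrating over $X$ the Chern--Weil class of one explicit quadratic form on a finite-dimensional Lie algebra.
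\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The level at infinity}
The quantum geometric Langlands theory treats $\op{QCoh}(\op{LocSys}_G)$ as the limit of the category of $\kappa$-twisted $\scr D$-modules on $\op{Bun}_G$ as $\kappa\to\infty$. Zhao \cite{Zh17} made this precise for every reductive group and every genus. We begin by stating his result.

\subsubsection{}
The ground field $k$ is algebraically closed of characteristic zero. The curve $X$ is smooth, projective and connected, with canonical bundle $\omega$. The group $G$ is connected and reductive.

An $S$-point of the algebraic stack $\op{Par}_G$ is a pair $(\fr g^\kappa,E)$. Here $\fr g^\kappa$ is a $G$-stable Lagrangian subbundle of $(\fr g\oplus\fr g^*)\otimes\scr O_S$, and $E$ is an extension of $(\fr g^\kappa)^G\boxtimes\scr O_X$ by $\scr O_S\boxtimes\omega$. We name the three equivariant projections:
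$$
a:\fr g^\kappa\to\fr g\otimes\scr O_S,\qquad b:\fr g^\kappa\to\fr g^*\otimes\scr O_S,\qquad r:\fr g^\kappa\to(\fr g^\kappa)^G.
$$
The finite levels are the graphs of invariant symmetric forms $\kappa:\fr g\to\fr g^*$. The infinite level is $\fr g^\infty=0\oplus\fr g^*$.

A $G$-bundle $P$ on $X$ has a dual Atiyah sequence $\omega\to\op{At}(P)^*\to\fr g_P^*$. Pull it back along $b$, pull $E$ back along $r$, and take the Baer sum. This gives an extension
\begin{equation}\label{eq-ext}
0\to\omega\to\scr E(P)\to\fr g^\kappa_P\to0.
\end{equation}
Finally, $\scr L_{\det}$ is the line bundle on $\op{Bun}_G$ with fibers $\det\RG(X,\fr g_P)^{-1}$.

\subsubsection{The main result}
A quasi-twisting is the derived version of a central extension of a Lie algebroid by $\scr O$. The definitions are recalled in \S\ref{sec-qtw}.

\begin{thm}[Zhao]\label{thm-main}
There is a quasi-twisting on $\op{Par}_G\times\op{Bun}_G$, relative to $\op{Par}_G$, whose pullbacks $\scr T^{(\kappa,E)}$ to the points $(\fr g^\kappa,E):S\to\op{Par}_G$ have the following properties.
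\begin{enumerate}[(a)]
\item The underlying triangle of $\scr T^{(\kappa,E)}$ is the push-out of
$$
\RG(X,\omega)[1]\to\RG(X,\scr E(P))[1]\to\RG(X,\fr g^\kappa_P)[1]
$$
along the trace map, where $P$ is the universal bundle. The anchor is induced by $a$.
\item At finite level, $\scr T^{(\kappa,E)}$ is a twisting. For $\lambda\in k$, the twisting $\scr T^{(\lambda\op{Kil},0)}$ is that of $\scr L_{\det}^\lambda$, so its modules are the $\scr L_{\det}^\lambda$-twisted $\scr D$-modules on $\op{Bun}_G$.
\item At a $k$-point $(\fr g^\infty,E)$ the quasi-twisting is inert, and
$$
\scr T^{(\infty,E)}\Mod\xrightarrow{\sim}\op{QCoh}(\op{LocSys}_G^E),
$$
where $\op{LocSys}^E_G$ is the DG stack of bundles $P$ with a splitting of \eqref{eq-ext}. For $E=0$, this is the DG stack $\op{LocSys}_G$. For $E=\op{At}(P_Z)^*$ with $P_Z$ a $Z(G)$-bundle, it is the pullback of $\op{LocSys}_G$ along $-\otimes P_Z:\op{Bun}_G\to\op{Bun}_G$.
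\end{enumerate}
\end{thm}

\subsection{What is simplified?}

\subsubsection{}
The proof in \cite{Zh17} chooses a point $x\in X$ and uses a Kac--Moody Lie-$*$ algebra to build a Lie algebroid of Tate modules on the infinite type scheme $\op{Bun}_{G,\infty x}$. Most of the work lies in returning to $\op{Bun}_G$. This takes a classical and a derived theory of quotients, a comparison of the two, and a gluing over Harder--Narasimhan truncations. A further computation then extracts (a) from the result.

We need none of these steps. Our quasi-twisting is written down on $\op{Bun}_G$ itself, using the de Rham complex, and (a) follows by differentiating its formula.

\subsubsection{The main idea}
The formal group $K=\exp(\fr g^\kappa)$ maps to $G$, so $G_1=K\rtimes G$ has two homomorphisms $p_0,p_1$ to $G$. They make $\op{Bun}_{G_1}$ a formal groupoid acting on $\op{Bun}_G$, and we want a central extension of it. At finite level, this extension should depend only on the quadratic form $p_1^*\kappa-p_0^*\kappa$, whose value on $(\mu,\xi)\in\fr g^\kappa\rtimes\fr g$ is
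\begin{equation}\label{eq-idea}
\kappa(\xi+a\mu,\xi+a\mu)-\kappa(\xi,\xi)=2\langle b\mu,\xi\rangle+\langle b\mu,a\mu\rangle.
\end{equation}
The form $\kappa$ has a pole at infinity, but \emph{the right-hand side of \eqref{eq-idea} is regular on all of $\op{Par}_G$}. The construction is therefore:
$$
\left\{\begin{array}{c}\text{the form \eqref{eq-idea}}\\ \text{on }\op{Lie}(G_1)\end{array}\right\}
\leadsto
\left\{\begin{array}{c}\text{Chern--Weil class}\\ \text{on }\B G_1\end{array}\right\}
\overset{\int_X}{\leadsto}
\left\{\begin{array}{c}\text{central extension}\\ \text{of }\op{Bun}_{G_1}\rightrightarrows\op{Bun}_G\end{array}\right\}.
$$
The space of classes in the middle is discrete, so no higher coherence has to be checked.

\subsection{Relation to earlier work}

\subsubsection{}
For simple $G$ and genus at least $2$, the degeneration is due to Stoyanovsky \cite{St06}. The only proof of the general statement known to us is Zhao's; see also his notes \cite{Zh18}. We take from \cite{Zh17} the definitions, the bracket on $\fr g^\kappa$, and the idea of letting $\exp(\fr g^\kappa)$ act on $G$. That idea is applied there to arc groups and is credited to Gaitsgory. We use no result of \cite{Zh17}. We prove for our family the properties that Zhao proves for his, and do not construct an isomorphism between the two families.

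\subsubsection{}
The tools are known. Lemma \ref{lem-cw} is Bott's calculation \cite{Bo73}, and the transgression of closed forms comes from \cite{PTVV}. Safronov \cite{Sa20} integrates the class of a form $\kappa$ over $X$, compares the result with $c_1(\scr L_{\det})$ by Riemann--Roch, and shows that $\op{LocSys}_G$ is the associated twisted cotangent bundle; see \cite{BF04} for the classical statement. Our \S\ref{sec-finite} follows his use of Riemann--Roch. Multiplicative quadratic forms like \eqref{eq-idea} are familiar in Poisson geometry \cite{LM14}, and \'Alvarez \cite{Al21} uses them to obtain groupoids of flat bundles on surfaces. Multiplicative shifted forms are studied in \cite{CS24}. What we add is the observation that \eqref{eq-idea} produces the entire family over $\op{Par}_G$.

\subsection{Organization of this article}
General facts are collected in \S\ref{sec-prelim}. The construction and the proof of (a) occupy \S\ref{sec-construction}. Parts (b) and (c) are proved in \S\ref{sec-finite} and \S\ref{sec-infty}.

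\section{Quasi-twistings and differential forms}\label{sec-prelim}

In this section, we fix the language and state the foundational results that we use.

The base $S$ is a classical algebraic stack locally of finite type over $k$. Products, tangent complexes, de Rham prestacks and differential forms are relative to $S$. Cohomology is a limit over smooth affine charts of $S$, so in computations we may assume $S$ affine. A \emph{point} of a complex $C$ is a point of the space attached to $\tau^{\le0}C$. For a contravariant functor $\Phi$ to complexes and a map $W'\to W$, we write $\Phi(W,W')$ for the fiber of $\Phi(W)\to\Phi(W')$. We abbreviate $\RG(W,\scr O)$ to $\scr O(W)$.

\subsection{Recollection on quasi-twistings}\label{sec-qtw}

\subsubsection{}\label{sec-formal}
A prestack is \emph{laft-def} if it is locally almost of finite type and admits deformation theory. A \emph{nil-isomorphism} is a map that is an isomorphism on reduced test schemes. Let $Y$ be laft-def. A \emph{formal moduli problem under $Y$} is a nil-isomorphism $Y\to Y^\flat$ of laft-def prestacks. A \emph{formal groupoid on $Y$} is a groupoid $R^\bullet$ of laft-def prestacks and nil-isomorphisms with $R^0=Y$. We use two facts from \cite{GR17}.
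\begin{enumerate}[(F1)]
\item The \v Cech nerve is an equivalence from formal moduli problems under $Y$ to formal groupoids on $Y$ (Chapter 5, Theorem 2.3.2).
\item A nil-isomorphism of laft-def prestacks that induces an isomorphism of tangent complexes is an isomorphism (Chapter 1, \S8.3).
\end{enumerate}
Let $Y^\flat$ correspond to $R^\bullet$, and let $|R^\bullet|$ be the colimit in prestacks. For $W$ laft-def, we have
\begin{equation}\label{eq-univ}
\op{Maps}(Y^\flat,W)\xrightarrow{\sim}\op{Maps}(|R^\bullet|,W).
\end{equation}
Indeed, fix a map $Y\to W$. By (F1), the fibers of both sides over it are the space of maps of groupoids on $Y$ from $R^\bullet$ to the \v Cech nerve of $Y\to W\times_{W_{\dR}}Y_{\dR}$.

\subsubsection{}\label{sec-def}
A \emph{quasi-twisting} $\scr T$ on $Y$ consists of a formal moduli problem $Y^\flat$ under $Y$ and a $\widehat{\mathbb G}_m$-gerbe $\widehat Y^\flat\to Y^\flat$ trivialized over $Y$. It is a \emph{twisting} if $Y^\flat=Y_{\dR}$.

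The logarithm identifies $\widehat{\mathbb G}_m$ with $\widehat{\mathbb G}_a$. Moreover $\B^2\widehat{\mathbb G}_a$ is the fiber of $\B^2\mathbb G_a\to(\B^2\mathbb G_a)_{\dR}$, and maps to a de Rham prestack extend uniquely along nil-isomorphisms. By \eqref{eq-univ}, a quasi-twisting is thus the same as a formal groupoid $R^\bullet$ together with a point
\begin{equation}\label{eq-gamma}
\gamma\in\scr O(|R^\bullet|,Y)[2].
\end{equation}

The \emph{first component} of $\gamma$ is the map $\gamma_1:R^1\to\B\mathbb G_a$ that it induces on \v Cech nerves. We use the same term for other coefficients. Write $p_0,p_1:R^1\to Y$ for the source and target. The \emph{underlying triangle} of $\scr T$ is
$$
\scr O_Y\to\widehat Q\to Q\xrightarrow{\delta}\scr O_Y[1],\qquad Q=\mathbb T_{Y/Y^\flat},\quad\widehat Q=\mathbb T_{Y/\widehat Y^\flat}.
$$
By base change, $Q$ is the relative tangent complex of $p_0$ along the unit section. The anchor $Q\to\mathbb T_Y$ and the map $\delta$ are the restrictions to $Q$ of the differentials of $p_1$ and $\gamma_1$.

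\subsubsection{}
Let $\chi$ be the standard character of $\widehat{\mathbb G}_m$, viewed as a line bundle on $\B\widehat{\mathbb G}_m$. By definition,
\begin{equation}\label{eq-modules}
\scr T\Mod=\op{Tot}\,\op{IndCoh}\bigl(\widehat Y^\flat\times(\B\widehat{\mathbb G}_m)^\bullet\bigr).
\end{equation}
The functors are $!$-pullbacks in the action groupoid, with the last coface twisted by $\chi$. Pullback along a nil-isomorphism is conservative and preserves limits and colimits \cite[Chapter 3]{GR17}. So the same holds for the forgetful functor $\scr T\Mod\to\op{IndCoh}(Y)$, which is therefore monadic. In this way a family of quasi-twistings also gives a family of enveloping algebras.

\subsection{Some Chern--Weil theory}

\subsubsection{}
Let $\DR(W)$ be the Hodge-completed derived de Rham complex of a prestack $W$, and $F^p(W)$ its Hodge filtration. These functors satisfy \'etale descent and send colimits to limits. If $W$ has a cotangent complex, then
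\begin{equation}\label{eq-gr}
F^p/F^{p+1}(W)=\RG(W,\wedge^p\mathbb L_W)[-p];
\end{equation}
see \cite[\S1.2]{PTVV} for algebraic stacks and \cite{CS24} in general. For a smooth scheme, or its completion along a smooth subscheme, one gets the usual continuous de Rham complex. We denote by $d:\DR/F^p\to F^p[1]$ the connecting map. For $p=1$ it lifts the differential $\scr O\to\mathbb L$.

\subsubsection{}
Define $c_1$ by $d\log$, and normalize the trace $\op H^2_{\dR}(X)=\op H^1(X,\omega)\to k$ so that it sends $c_1$ to the degree. For affine $T$ we have the K\"unneth isomorphism $\DR(X\times T)=\DR(X/k)\otimes_k\DR(T)$, as one checks on graded pieces. The trace thus gives compatible maps $F^p(X\times T)\to F^{p-1}(T)[-2]$. Composing with pullback along the evaluation map, we obtain the \emph{transgression}
$$
\int_X:F^p(W)\to F^{p-1}(\underline{\op{Maps}}(X,W))[-2].
$$
It is natural in $W$, passes to the quotients $\DR/F^p$, and commutes with $d$.

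\subsubsection{}\label{sec-groups}
Let $H$ be the semidirect product of a smooth affine group with a normal formal subgroup $\exp(\fr n)$, where $\fr n$ is a Lie algebra locally free of finite rank over $\scr O_S$. Since $H$ is formally smooth, the \'etale stack $\B H$ is laft-def, just as for algebraic groups \cite[Chapter 1, \S7]{GR17}. Its tangent complex is $\fr h[1]$.

The stack $\op{Bun}_H=\underline{\op{Maps}}(X,\B H)$ is then laft-def as well. Indeed, a cover of $X$ by two affines expresses $\op{Bun}_H(T)$ as a fiber product of values of $\B H$. This gives convergence, cohesiveness and finiteness, and shows that the tangent complex at $P$ is the perfect complex $\RG(X,\fr h_P)[1]$.

\begin{lem}\label{lem-cw}
The complex $F^2(\B H)$ lies in degrees $\ge4$. Its $\op H^4$ is the space of invariant quadratic forms on $\fr h$, naturally in $H$ and $S$.
\end{lem}
\begin{proof}
By \eqref{eq-gr}, the $p$th graded piece is $\RG(\B H,\op{Sym}^p\fr h^*)[-2p]$. The bar complex shows that it lies in degrees $\ge2p$, with the invariants in degree $2p$. The filtration is complete, so $F^3(\B H)$ lies in degrees $\ge6$.
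\end{proof}

For an invariant symmetric bilinear form $c$ on $\fr h$, let $\op{cw}(c)\in F^2(\B H)[4]$ be the point given by the polynomial $-\frac12c(v,v)$. Put
$$
\tau(c)=\int_X\op{cw}(c)\in F^1(\op{Bun}_H)[2].
$$

\begin{lem}\label{lem-one-form}
Up to a universal sign $\epsilon$, the $1$-form underlying $\tau(c)$ is the composition
$$
\RG(X,\fr h_P)[1]\xrightarrow{c}\RG(X,\fr h^*_P)[1]\to\RG(X,\omega)[2]\xrightarrow{\op{trace}}\scr O[1],
$$
where the middle map is the boundary of the dual Atiyah sequence of $P$.
\end{lem}
\begin{proof}
The $2$-form underlying $\op{cw}(c)$ is the pairing $\pm c$ on $\fr h[1]$. Transgression retains the part of its pullback that has one leg along $X$. It therefore sends a tangent vector $v$ to the trace of $\pm c(d_XP,v)$, where $d_XP:\mathbb T_X\to\fr h_P[1]$ is the differential along $X$ of the classifying map. The fiber of $d_XP$ is $\op{At}(P)$, so $d_XP$ is the Atiyah class.
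\end{proof}

\section{Construction of $\scr T^{(\kappa,E)}$}\label{sec-construction}

In this section, we attach a quasi-twisting on $Y=S\times\op{Bun}_G$ to a map $(\fr g^\kappa,E):S\to\op{Par}_G$, and we compute its underlying triangle. The universal case is $S=\op{Par}_G$.

\subsection{The formal groupoid}

\subsubsection{}
The pairing $(\mu,\mu')=\langle b\mu,a\mu'\rangle$ on $\fr g^\kappa$ is $G$-invariant. It is symmetric because $\fr g^\kappa$ is isotropic. Define
$$
[\mu,\mu']=a\mu\cdot\mu'.
$$
Then $a[\mu,\mu']=[a\mu,a\mu']$, and $\langle b[\mu,\mu'],\zeta\rangle=(\mu',\zeta\cdot\mu)$ for $\zeta\in\fr g$. Both expressions are antisymmetric in $\mu,\mu'$, so the bracket is antisymmetric. The first one also gives the Jacobi identity.

Thus $a$ is a crossed module of Lie algebras, and it exponentiates to a crossed module $a:K=\exp(\fr g^\kappa)\to G$. Equivalently, we have a groupoid in groups with objects $G$ and arrows
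$$
G_1=K\rtimes G,\qquad p_0(u,g)=g,\quad p_1(u,g)=a(u)g.
$$
The composite of $(u,g)$ and $(u',a(u)g)$ is $(u'u,g)$. Let $G_\bullet$ be the nerve. Each $G_n$ is a group as in \S\ref{sec-groups}, with underlying formal scheme $K^n\times G$.

\subsubsection{}
Since $p_0$ and $p_1$ are split surjections, the functor $\B$ preserves fiber products along them. So $\B G_\bullet$ is a groupoid, and hence so is
$$
R^\bullet=\op{Bun}_{G_\bullet}.
$$
If $T$ is reduced, then so is every scheme \'etale over $X\times T$, and on such schemes $G_n$ and $G$ have the same points. Therefore $R^\bullet$ is a formal groupoid on $Y$. Let $Y^\flat$ be the corresponding formal moduli problem; it lies over $S$ by \eqref{eq-univ}. The kernel of $p_0$ on $\fr g_1=\op{Lie}(G_1)$ is $\fr g^\kappa$, and $p_1$ restricts to $a$ on it. By \S\ref{sec-def},
\begin{equation}\label{eq-Q}
Q=\RG(X,\fr g^\kappa_P)[1],\quad\text{with anchor induced by }a.
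\end{equation}

\subsection{The gerbe}

\subsubsection{}
Let $c$ be the symmetric bilinear form on $\fr g_1=\fr g^\kappa\rtimes\fr g$ such that, for $v=(\mu,\xi)$,
$$
c(v,v)=q(\mu,\xi):=2\langle b\mu,\xi\rangle+(\mu,\mu).
$$

\begin{lem}\label{lem-form}
The form $q$ is $G_1$-invariant and is additive under composition of arrows.
\end{lem}
\begin{proof}
Invariance under $G$ is clear. Let $v=(\mu,\xi)$ and $\eta=\xi+a\mu$. For $\nu\in\fr g^\kappa$ we have $[\nu,v]=-\eta\cdot\nu$ and $c(\nu,v)=\langle b\nu,\eta\rangle$. Hence
$$
c([\nu,v],v)=-\langle\eta\cdot b\nu,\eta\rangle=\langle b\nu,[\eta,\eta]\rangle=0,
$$
which is invariance under $K$. Additivity is the identity
$$
q(\mu,\xi)+q(\mu',\xi+a\mu)=2\langle b(\mu+\mu'),\xi\rangle+(\mu,\mu)+2(\mu',\mu)+(\mu',\mu')=q(\mu+\mu',\xi).
$$
\end{proof}

\subsubsection{}
Let $Z=|\B G_\bullet|$, the colimit in prestacks. It receives a map from $\B G$.

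\begin{prop}\label{prop-beta}
Up to a contractible choice, there is a unique point $\beta\in(\DR/F^2)(Z,\B G)[4]$ such that $d\beta$ has first component $\op{cw}(c)$.
\end{prop}
\begin{proof}
The complex $F^2(Z,\B G)$ is the totalization of $C^n=F^2(\B G_n,\B G)$. We have $C^0=0$. Each $C^n$ is a summand of $F^2(\B G_n)$, so it lies in degrees $\ge4$ by Lemma \ref{lem-cw}. Hence $F^2(Z,\B G)$ lies in degrees $\ge5$, and its $\op H^5$ is the kernel of $\op H^4(C^1)\to\op H^4(C^2)$. In other words, the points of $F^2(Z,\B G)[5]$ form the \emph{set} of invariant additive quadratic forms on $\fr g_1$. By Lemma \ref{lem-form}, exactly one of them has first component $\op{cw}(c)$.

It remains to see that $d:(\DR/F^2)(Z,\B G)\to F^2(Z,\B G)[1]$ is invertible, that is, $\DR(Z,\B G)=0$. By descent, this complex is a limit of the complexes $\DR((G_n)^m,G^m)$. They vanish by the formal Poincar\'e lemma, since $(G_n)^m$ is the completion of a vector bundle over $G^m$ along its zero section.
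\end{proof}

Transgression maps $\DR/F^2$ to $(\DR/F^1)[-2]=\scr O[-2]$. We obtain a point
$$
\gamma^\kappa=\int_X\beta\in\scr O(|R^\bullet|,Y)[2].
$$

\subsubsection{The additional parameter}
The projection $r$ is $G$-invariant, so it kills brackets. Hence $(u,g)\mapsto r(\log u)$ is a homomorphism from $G_1$ to the vector group $(\fr g^\kappa)^G$, and it is additive under composition of arrows. It induces a map $Z\to\B^2(\fr g^\kappa)^G$ trivialized on $\B G$. Pull this class back to $X\times|R^\bullet|$, apply the map $(\fr g^\kappa)^G\boxtimes\scr O_X\to\omega[1]$ that classifies $E$, and take the trace $\RG(X,\omega)\to k[-1]$. The result is a point $\gamma^E\in\scr O(|R^\bullet|,Y)[2]$.

\subsubsection{}
We define $\scr T^{(\kappa,E)}$, via \eqref{eq-gamma}, by the groupoid $R^\bullet$ and the point
$$
\gamma=\gamma^\kappa+\epsilon\gamma^E,
$$
where $\epsilon$ is the sign of Lemma \ref{lem-one-form}. Every step commutes with base change in $S$; for $\beta$ this follows from uniqueness. So $\scr T^{(\kappa,E)}$ is the pullback of the quasi-twisting obtained for $S=\op{Par}_G$.

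\subsection{The underlying $\scr O$-modules}

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
In view of \eqref{eq-Q}, it suffices to show that $\epsilon\delta$ is the composition
\begin{equation}\label{eq-delta}
\RG(X,\fr g_P^\kappa)[1]\to\RG(X,\omega)[2]\xrightarrow{\op{trace}}\scr O_Y[1],
\end{equation}
whose first map is the boundary of \eqref{eq-ext}. (The sign is absorbed by rescaling $Q$.) Recall that $\delta$ is the differential of $\gamma_1$ restricted to $Q$.

Transgression commutes with $d$, so $d\gamma_1^\kappa=\tau(c)$, and Lemma \ref{lem-one-form} computes the differential of $\gamma_1^\kappa$. Along the unit section, the $G_1$-bundle is induced from $P$, so its Atiyah class is that of $P$ and takes values in $\fr g_P$. For $\mu\in\fr g^\kappa$ and $\xi\in\fr g$ we have $c(\mu,\xi)=\langle b\mu,\xi\rangle$. Thus $\gamma^\kappa$ contributes to $\epsilon\delta$ the map \eqref{eq-delta} for the extension $b^*\op{At}(P)^*$. By its definition, $\epsilon\gamma^E$ contributes the map \eqref{eq-delta} for $r^*E$. The Baer sum of these two extensions is $\scr E(P)$.
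\end{proof}

\begin{rem}
The variant of (a) with level structure, also proved in \cite{Zh17}, follows at once. For an effective divisor $D$, the $G_\bullet$-bundles trivialized on $D$ form a formal groupoid on $S\times\op{Bun}_{G,D}$ that maps to $R^\bullet$. Pull $\gamma$ back to it. The new $\delta$ is the restriction of the old one to $\RG(X,\fr g_P^\kappa(-D))[1]$, so (a) holds with \eqref{eq-ext} twisted by $\scr O(-D)$.
\end{rem}

\section{Recovering twisted $\scr D$-modules at finite level}\label{sec-finite}

In this section, $\fr g^\kappa$ is the graph of a form $\kappa$. Then $a$ is invertible, so $Y^\flat=Y_{\dR}$ by \eqref{eq-Q} and (F2). Thus $\scr T^{(\kappa,E)}$ is a twisting. Since $Y$ is smooth over $S$, we also have $|R^\bullet|=Y_{\dR}$. We now take $S=\op{Spec}k$ and $E=0$, and identify the twisting.

\subsection{The class of the twisting}
Write $\partial:\Phi(Y)\to\Phi(Y_{\dR},Y)[1]$ for the boundary map of the pair, whose first component is $p_1^*-p_0^*$. We use the same notation for the pair $(Z,\B G)$.

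The twisting of a line bundle $\scr M$ is $\gamma^{\scr M}=\log\partial[\scr M]$. Its first component is the multiplicative torsor $p_1^*\scr M\otimes p_0^*\scr M^{-1}$, whose Lie algebroid is $\op{Diff}^{\le1}(\scr M)$. The twisting of $\scr M^\lambda$ is $\lambda\gamma^{\scr M}$, and its modules are the $\scr M^\lambda$-twisted $\scr D$-modules \cite[\S\S6--7]{GR14}.

\begin{lem}\label{lem-class}
If $\tau(\kappa)=\lambda c_1(\scr M)$ in $\op H^2F^1(\op{Bun}_G)$, then $\scr T^{(\kappa,0)}$ is isomorphic to the twisting of $\scr M^\lambda$.
\end{lem}
\begin{proof}
By \eqref{eq-idea} we have $c=p_1^*\kappa-p_0^*\kappa$. The uniqueness in Proposition \ref{prop-beta} gives $d\beta=\partial\op{cw}(\kappa)$. Transgressing, we find
$$
d\gamma^\kappa=\partial\tau(\kappa)=\lambda\,\partial c_1(\scr M)=d(\lambda\gamma^{\scr M}).
$$
Here $d$ is invertible, because $\DR(Y_{\dR},Y)=0$. Indeed, smooth descent reduces this vanishing to the case of a smooth scheme, where it is the Poincar\'e lemma for the formal neighborhoods of the diagonals.
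\end{proof}

\subsection{The determinant line bundle}
Since $\tau$ is linear, Theorem \ref{thm-main}(b) follows from Lemma \ref{lem-class} and the next statement.

\begin{prop}
We have $\tau(\op{Kil})=c_1(\scr L_{\det})$ in $\op H^2F^1(\op{Bun}_G)$.
\end{prop}
\begin{proof}
Let $\op{tr}$ be the trace form of $\fr{gl}_n$. Then $\op{cw}(\op{tr})=-\op{ch}_2$. Indeed, by Lemma \ref{lem-cw} this can be checked on the diagonal torus, where $\op{ch}_2=\frac12\sum x_i^2$. By naturality for $\op{Ad}:G\to\op{SL}(\fr g)$, it suffices to prove the Riemann--Roch formula
\begin{equation}\label{eq-grr}
c_1(\det\RG(X,V))=\int_X\Bigl(\op{ch}_2(V)-\tfrac12c_1(V)c_1(\omega)\Bigr)\quad\text{in }\op H^2F^1(U)
\end{equation}
when $U=\op{Bun}_{\op{SL}_n}$ and $V$ is the universal bundle on $X\times U$.

If $U$ is a smooth projective variety, Hodge degeneration embeds $\op H^2F^1(U)$ in $\op H^2_{\dR}(U)$, and \eqref{eq-grr} holds for every $V$ by Grothendieck--Riemann--Roch. It then holds for smooth quasi-projective $U$. Indeed, both sides are additive in $V$, and $K_0(X\times\overline U)\to K_0(X\times U)$ is surjective for a smooth projective compactification $\overline U$.

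To pass to the stack, note that two operations on smooth stacks are injective on $\op H^2F^1$. One is pullback to a vector bundle, because of the zero section. The other is removal of a closed substack of codimension $\ge2$, because on smooth charts the local cohomology of $\Omega^p[-p]$ lies in degrees $\ge p+2\ge3$.

The bundles whose Harder--Narasimhan quotients have ranks $n_i$ and degrees $d_i$ form a quasi-compact stratum of codimension $\sum_{i<j}(n_jd_i-n_id_j+n_in_j(g-1))$, where $g$ is the genus \cite[\S7]{AB83}. Only finitely many strata have codimension $\le1$. So $\op{Bun}_{\op{SL}_n}$ has a quasi-compact open substack with complement of codimension $\ge2$. By the Quot construction, this substack is the quotient of a quasi-projective scheme by a linearized action. Hence it carries a vector bundle whose total space is a quasi-projective scheme away from codimension $2$ \cite{EG98}. There \eqref{eq-grr} is already proved.
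\end{proof}

\section{Recovering $\op{LocSys}_G$ at infinite level}\label{sec-infty}

In this section, we prove Theorem \ref{thm-main}(c). We take $S=\op{Spec}k$ and $\fr g^\kappa=\fr g^*$, so that $a=0$, $b=\op{id}$ and $Y=\op{Bun}_G$.

\subsection{The gerbe is linear}

\subsubsection{}
For a perfect complex $N$ on $Y$, let $\exp(N)$ be the formal group of the abelian Lie algebra $N$. Its points over $\op{Spec}A\to Y$ are the points of $N_A\otimes_A\op{Fib}(A\to A_{\op{red}})$. We use the standard description of functions and sheaves on it, natural in $N$ \cite[Chapter 7, \S\S1 and 5]{GR17}:
\begin{align}
\scr O(\exp(N),Y)&=\prod_{w\ge1}\RG(Y,\op{Sym}^wN^*),\label{eq-functions}\\
\op{IndCoh}(\exp(N[1]))&=\op{Sym}(N)\Mod(\op{QCoh}(Y)).\label{eq-reps}
\end{align}
In \eqref{eq-reps} we have used that $Y$ is smooth, and $!$-pullback corresponds to restriction of scalars.

A quasi-twisting is \emph{inert} if it is obtained by applying $\exp(-[1])$ to its underlying triangle. This means that $Y^\flat=\exp(Q[1])$ and that $\gamma$ is the linear map induced by $\delta$. In that case $\widehat Y^\flat=\exp(\widehat Q[1])$, and $\B\widehat{\mathbb G}_m$ acts on it by translation through $\scr O_Y\to\widehat Q$.

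\begin{lem}\label{lem-inert}
The quasi-twisting $\scr T^{(\infty,E)}$ is inert.
\end{lem}
\begin{proof}
Since $a=0$, the group $K$ is abelian and $G_n=K^n\rtimes G$. So $\B G_\bullet$ is the nerve of the group $\exp(\fr g^*[1])$ over $\B G$, and $R^\bullet$ is the nerve of the group $\exp(Q)$ over $Y$. By (F1), $Y^\flat=\exp(Q[1])$.

Multiplication by $2$ on $\fr g^*$ defines an automorphism $[2]$ of $G_\bullet$ that fixes $G$. It doubles both $q(\mu,\xi)=2\langle\mu,\xi\rangle$ and $r$. By Proposition \ref{prop-beta} it doubles $\beta$, so $[2]^*\gamma\simeq2\gamma$. On the other hand, $[2]^*$ acts on the $w$th factor of \eqref{eq-functions} by $2^w$. As $2^w-2$ is invertible for $w>1$, all components of $\gamma$ other than the linear one are trivialized. The linear component is determined by its differential, which is $\delta$.
\end{proof}

\subsection{The module category}
Let $k[t]\to\op{Sym}(\widehat Q)$ be induced by $\scr O_Y\to\widehat Q$, and put
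$$
\scr A=\op{Sym}(\widehat Q)\underset{k[t]}{\otimes}k[t]/(t-1).
$$
Since $X$ is a curve, $Q$ is connective. Hence $\widehat Q$ and $\scr A$ are connective.

\begin{prop}
We have $\scr T^{(\infty,E)}\Mod\simeq\op{QCoh}(\op{Spec}_Y\scr A)$ and $\op{Spec}_Y\scr A\simeq\op{LocSys}_G^E$.
\end{prop}
\begin{proof}
By Lemma \ref{lem-inert} and \eqref{eq-reps}, the $n$th term of \eqref{eq-modules} is the category of modules over $\op{Sym}(\widehat Q)\otimes k[t]^{\otimes n}$. The character $\chi$ becomes the module $k[t]/(t-1)$. So the cosimplicial functors are the restrictions of scalars in the bar construction computing $\scr A$. A limit of presentable categories along right adjoints is the colimit along the left adjoints, and passing from commutative algebras to module categories preserves geometric realizations \cite[\S4.8.5]{Lu17}. The totalization is therefore $\scr A\Mod(\op{QCoh}(Y))=\op{QCoh}(\op{Spec}_Y\scr A)$.

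Let $T$ be an affine DG scheme with a map $P:T\to Y$. A lift to $\op{Spec}_Y\scr A$ is a retraction of $\scr O_T\to\widehat Q_T$, that is, a null-homotopy of $\delta_T$. Serre duality gives
$$
\op{Maps}_T(Q_T,\scr O_T[1])\simeq\op{Maps}_{X\times T}(\fr g_P^*,\omega[1]).
$$
By \eqref{eq-delta}, it carries $\epsilon\delta_T$ to the class of $\scr E(P)$. A lift is thus a splitting of $\scr E(P)$.
\end{proof}

\subsection{Connections and local systems}
It remains to compare $\op{LocSys}_G^E$ with the DG algebraic stack $\op{LocSys}_G=\underline{\op{Maps}}(X_{\dR},\B G)$ of \cite[\S10]{AG15}. The argument is the standard one, also given in \cite{Zh17}.

\subsubsection{}
The stack $\op{LocSys}_G^0$ classifies bundles with a null-homotopy of the Atiyah class $d_XP$. A factorization of $P$ through $X_{\dR}\times T$ provides one, because $X_{\dR}$ has zero tangent complex. This defines a map $\op{LocSys}_G\to\op{LocSys}_G^0$ over $\op{Bun}_G$.

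On classical test schemes this map is the inclusion of flat connections into all connections, an equivalence since $\dim X=1$. On tangent complexes relative to $\op{Bun}_G$ it is the natural map
$$
\op{Fib}\bigl(\RG(X_{\dR},\fr g_P)\to\RG(X,\fr g_P)\bigr)[1]\to\RG(X,\fr g_P\otimes\omega).
$$
This is an isomorphism, since de Rham cohomology is computed by the two-term complex $\fr g_P\to\fr g_P\otimes\omega$. By (F2), $\op{LocSys}_G\simeq\op{LocSys}^0_G$.

\subsubsection{}
Finally, let $E=\op{At}(P_Z)^*$. The differential of the homomorphism $G\times Z(G)\to G$ is addition, so the Atiyah class of $P\otimes P_Z$ is the sum of those of $P$ and $P_Z$. The map $r$ is dual to the inclusion of the center of $\fr g$. Hence $\scr E(P)=\op{At}(P\otimes P_Z)^*$, and $\op{LocSys}_G^E$ is the pullback of $\op{LocSys}_G^0$ along $-\otimes P_Z$. This completes the proof of Theorem \ref{thm-main}.\qed

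\end{document}
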